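\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cost}{\operatorname{cost}}

\title{Optimal bounds for highly connected subgraphs with large chromatic number in graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C15; Secondary 05C35, 05C40}

\begin{document}

\begin{abstract}
How large must the chromatic number of a graph be to force a $(k+1)$-connected subgraph with chromatic number at least $m$? We show that for graphs with clique number $k^{o(1)}$ the answer is
\[
 m+k+o(k),
\]
uniformly for all $m\ge 2$. This is tight already for triangle-free graphs, and the restriction on the clique number cannot be relaxed. In particular, for these graphs the constant $3$ in Thomassen's conjecture, recently proved by Polavarapu, can be replaced by the optimal constant $2$. For graphs of sufficiently large girth we show that the answer is exactly $m+1$ whenever $m\ge k+2\ge 4$. The proofs use precoloring templates whose cost is a concave function.
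\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $k\ge1$ and $m\ge2$ be integers. Write $g(k,m)$ for the smallest $n$ such that $\chi(G)\ge n$ forces $G$ to have a $(k+1)$-connected subgraph with chromatic number at least $m$. Thomassen's conjecture~\cite{Thomassen} from 1983, that $g(k,k+1)\le 3k+1$, was recently proved in the following stronger form.

\begin{theorem}[Polavarapu~\cite{Pol}]\label{thm:pol}
For all $k\ge1$ and $m\ge2$, we have $g(k,m)\le\max(m+2k-2,\,3k+1)$.
\end{theorem}

\noindent Alon, Kleitman, Saks, Seymour, and Thomassen~\cite{AKSST} first showed that $g(k,m)$ is finite. For $k\ge 2$ their construction gives
\[
 g(k,m)\ge\max(m+k-1,\,2k+1).
\]
Upper bounds quadratic in $k$ were found by Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} and by Penev, Thomass\'e, and Trotignon~\cite{PTT}. Gir\~ao and Narayanan~\cite{GN} obtained the first linear bound, and Nguyen~\cite{Nguyen} sharpened it to
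\begin{equation}\label{eq:nguyen}
 g(k,m)\le\max\left(m+2k-2,\,\left\lceil\tfrac{49}{16}k\right\rceil\right).
\end{equation}
Two gaps remain. The number of colors lost in passing to a $(k+1)$-connected subgraph lies between about $k$ and about $2k$, and the right constant in Thomassen's conjecture lies between $2$ and $3$. Gir\~ao and Narayanan expect the lower bound to be nearer the truth, and Bonnet et al.~\cite{Bonnet} showed that it is exact for $k=2$.

We close both gaps asymptotically, for all $m$ at once, for graphs without large cliques. We have not been able to do so for arbitrary graphs. For $r\ge3$, define $g_r(k,m)$ in the same way as $g(k,m)$, but with $G$ ranging over $K_r$-free graphs.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $r\ge3$ and $k,m\ge2$,
\[
 m+k-1\le g_r(k,m)\le m+k+O\bigl(k^{1-1/(3r)}\log k\bigr),
\]
where the implied constant is absolute.
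\item Let $r=r(k)\ge3$. Then $g_r(k,m)=m+k+o(k)$ holds uniformly for all $m\ge2$ if and only if $r=k^{o(1)}$.
\end{enumerate}
In particular, if $r=k^{o(1)}$, then $g_r(k,k+1)=(2+o(1))k$ and $g_r(k,2)=(1+o(1))k$.
\end{theorem}

\noindent For $m=2$, density arguments already improve on Theorem~\ref{thm:pol}. For example, the edge bounds of Kostochka and Stiebitz~\cite{KS} and of Bernshteyn and Kostochka~\cite{BK} together give $g_r(k,2)\le(19/12+o(1))k$ for fixed $r$. Such arguments do not control the chromatic number of the subgraph.

The upper bounds in Theorem~\ref{thm:main} come from the next statement, which applies to every graph. It says that a loss of $(1+\varepsilon)k$ colors is possible only if some subgraph on $k$ vertices has chromatic number linear in $k$.

\begin{theorem}\label{thm:local}
Let $k\ge\rho\ge1$ and $m\ge2$ be integers, and let $G$ be a graph in which every subgraph with at most $k$ vertices is $\rho$-colorable. If
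\[
 \chi(G)\ge m+k+50\,k^{2/3}\rho^{1/3}\ln(ek/\rho),
\]
then $G$ has a $(k+1)$-connected subgraph with chromatic number at least $m$.
\end{theorem}

\noindent When short cycles are excluded, the loss drops from $k$ colors to a single color.

\begin{theorem}\label{thm:girth}
For every $k\ge2$, the following hold for all graphs $G$ whose girth is sufficiently large in terms of $k$.
\begin{enumerate}[label=(\roman*)]
\item If $\chi(G)\ge k+3$, then $G$ has a $(k+1)$-connected subgraph with chromatic number at least $\chi(G)-1$.
\item If $G$ has minimum degree at least $k+2$, then $G$ has a $(k+1)$-connected subgraph.
\end{enumerate}
Neither $\chi(G)-1$ in (i) nor $k+2$ in (ii) can be improved, however large the girth.
\end{theorem}

\noindent So for large girth the analogue of $g(k,m)$ equals $m+1$ for all $m\ge k+2$. Part (ii) contrasts with the general case, where Krone~\cite{Krone} constructed graphs with minimum degree $\frac{17}{6}k-O(1)$ and no $(k+1)$-connected subgraph.

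\subsection*{Proof strategy}
We use the template method of~\cite{CPST,GN,Nguyen}. One proves by induction that every cheap system of precolored vertices and forbidden colors extends to a coloring. At a cutset $X$ with $|X|\le k$, one colors the more expensive side first, and then colors the other side with $X$ precolored. In earlier work the cost is linear. The cheaper side inherits half of it and gains $k$ precolored vertices, so the cost settles at $2k$ precolored vertices. This is the source of the loss $2k$.

\medskip\noindent We keep constraints of two kinds. Those of the first kind come from one cutset, whose coloring we did not control, and they involve at most $k$ colors. All others are of the second kind. We charge these color by color through a concave function, so that many vertices of one color cost little more than a single vertex. A side is colored second only if it carries very few constraints of the first kind. If neither side is cheap enough, we color $X$ ourselves with few colors and treat the two sides independently. A concave cost is not halved at a cutset, but it still shrinks by a fixed factor, and this keeps the cost of the second kind at $o(k)$ when $\rho=o(k)$. For large girth we apply a concave function to the components of the precolored subgraph instead of the colors.

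\subsection*{Organization}
Section~\ref{sec:templates} defines the templates, and Section~\ref{sec:minimal} analyzes a minimal obstruction. Section~\ref{sec:girth} treats large girth. Section~\ref{sec:lower} gives the constructions, and Section~\ref{sec:proofs} derives Theorems~\ref{thm:main}--\ref{thm:girth}. All graphs are finite and simple, and all colorings are proper. A cutset may be empty. A graph with no cutset of size at most $k$ is either $(k+1)$-connected or has at most $k+1$ vertices.

\section{Templates with concave cost}\label{sec:templates}

\noindent In this section and the next, fix integers $k,\rho\ge1$ and $m\ge2$ with $8\rho\le k$. Put
\[
 t=2(\rho k^2)^{1/3},\qquad a=\frac1{\ln(ek/\rho)},\qquad P=\frac{6t}{a},\qquad \lambda=\frac t{k^2},\qquad q=\max(m-1,\rho+1),
\]
and let $C$ be a set of $\lceil q+k+4P\rceil$ colors. Since $0<a<1$, we have $1-2^{-a}\ge a/2$. Hence
\begin{equation}\label{eq:parameters}
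 8\rho\le t\le k,\qquad \lambda t^2=8\rho,\qquad P\ge6t,\qquad 2^{-a}P\le P-3t.
\end{equation}
For $w\ge0$, define
\[
 f(w)=\min\bigl\{w/t,\ (w/t)^a\bigr\}.
\]
Thus $f(w)=w/t$ for $w\le t$, and $f(w)\ge1$ for $w\ge t$.

\begin{lemma}\label{lem:f}
The function $f$ is increasing, concave and subadditive. Moreover $f(k)<3$, $f(k^2/\rho)<8$, and
\[
 f(x)+f(y)\le2^{1-a}f(x+y)\qquad(x,y\ge0).
\]
\end{lemma}

\begin{proof}
The first statement holds because $f$ is the minimum of two increasing concave functions that vanish at $0$. Since $(k/\rho)^a\le e$ and $t\ge\rho$, we have $f(k)\le e$ and $f(k^2/\rho)\le e^2<8$. Finally, $f(w/2)\le2^{-a}f(w)$ for all $w$, so
\[
 f(x)+f(y)\le2f\left(\frac{x+y}2\right)\le2^{1-a}f(x+y).\qedhere
\]
\end{proof}

\begin{definition}[Template]
A template $T$ on a graph $H$ consists of disjoint sets $S_1,S_2\subseteq V(H)$, a coloring $\varphi:S\to C$ of $H[S]$, where $S=S_1\cup S_2$, and two sets $F_1(v),F_2(v)\subseteq C$ for each $v\in V(H)\setminus S$. A coloring $V(H)\to C$ \emph{respects} $T$ if it extends $\varphi$ and gives each $v\notin S$ a color outside $F_1(v)\cup F_2(v)$.
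\end{definition}

\noindent For $U\subseteq V(H)$, $\gamma\in C$ and $i\in\{1,2\}$, put
\[
 w_i(\gamma,U)=k\,\bigl|\{v\in U\cap S_i:\varphi(v)=\gamma\}\bigr|+\bigl|\{v\in U\setminus S:\gamma\in F_i(v)\}\bigr|,
\]
and abbreviate $w_i(\gamma)=w_i(\gamma,V(H))$. Define also
\[
 \mu(U)=2k|U\cap S_1|+\sum_{v\in U\setminus S}|F_1(v)|,
 \qquad
 \pi(U)=\lambda\mu(U)+\sum_{\gamma\in C}f\bigl(w_2(\gamma,U)\bigr).
\]
Note that $\sum_\gamma w_1(\gamma,U)\le\mu(U)$. By Lemma~\ref{lem:f}, for every $U\subseteq V(H)$,
\begin{equation}\label{eq:split}
 \pi(U)+\pi(V(H)\setminus U)\le2^{1-a}\pi(V(H)).
\end{equation}
Let $d(T)$ be the least real $d\ge0$ such that $|F_1(v)|\le t+d$ for all $v\notin S$, and set
\[
 \cost(T)=\pi(V(H))+\lambda k\,d(T).
\]

\begin{definition}[Admissible template]
A template $T$ is admissible if
\begin{enumerate}[label=(A\arabic*)]
\item at most $k$ colors $\gamma$ have $w_1(\gamma)>0$;
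\item $|F_1(v)|\le3t$ and $|F_2(v)|\le2P+5t$ for all $v\notin S$;
\item $\cost(T)\le P$.
\end{enumerate}
\end{definition}

\noindent Call a color $\gamma$ \emph{heavy} if $w_2(\gamma)\ge t$, and \emph{free} if it is not heavy and $w_1(\gamma)=0$. Since $k\ge t$, every color used on $S_2$ is heavy. So a free color is not used on $S$, and it lies in no set $F_1(v)$. If $T$ is admissible, then there are at most $P$ heavy colors, and hence at least $q+3P$ free colors.

\begin{lemma}[Coloring with free colors]\label{lem:free}
Let $T$ be an admissible template on $H$, and let $Z\subseteq V(H)\setminus S$ be partitioned into stable sets $Z_1,\dots,Z_n$ with $n\le q$. Let $W$ be the number of pairs $(v,\gamma)$ such that $v\in Z$ and $\gamma$ is a free color in $F_2(v)$. Then there are a set $Y\subseteq Z$ with $|Y|\le W/(3P)$ and a coloring of $H[Z]$ with free colors such that each $Z_i\setminus Y$ is monochromatic and no $v\in Z$ receives a color in $F_2(v)$.
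\end{lemma}

\begin{proof}
Let $W_i$ count those pairs with $v\in Z_i$. Choose distinct free colors $\gamma_1,\dots,\gamma_n$ in turn. At step $i$ at least $3P$ free colors are unused, so we can choose $\gamma_i$ to lie in $F_2(v)$ for at most $W_i/(3P)$ vertices $v\in Z_i$. Put these vertices in $Y$, and give color $\gamma_i$ to the rest of $Z_i$.

For a free color $\gamma$ we have $w_2(\gamma)=tf(w_2(\gamma))$. Hence $W\le tP$ and $|Y|\le t/3$. At least $3P$ free colors are still unused, and
\[
 3P>t/3+(2P+5t)
\]
by \eqref{eq:parameters}. By (A2), we can therefore give the vertices $v\in Y$ distinct unused free colors outside $F_2(v)$.
\end{proof}

\noindent The next lemma shows that any $k$ vertices inducing a $\rho$-colorable subgraph can be precolored cheaply.

\begin{lemma}[Precoloring lemma]\label{lem:precolor}
Let $T$ be an admissible template on $H$. Let $Z\subseteq V(H)\setminus S$ satisfy $|Z|\le k$ and $\chi(H[Z])\le\rho$. Then $Z$ can be colored and added to $S_2$, giving a template $T^*$ such that every coloring respecting $T^*$ respects $T$, and
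\[
 \pi^*(U)\le\pi(U)+8\rho-\lambda\sum_{v\in Z}|F_1(v)|\qquad(Z\subseteq U\subseteq V(H)),
\]
where $\pi^*$ is the function $\pi$ for $T^*$. The template $T^*$ satisfies (A1) and (A2), and $d(T^*)\le d(T)$.
\end{lemma}

\begin{proof}
Partition $Z$ into $\rho$ stable sets $Z_1,\dots,Z_\rho$, some possibly empty. Color $Z$ by Lemma~\ref{lem:free}, with $W$ and $Y$ as there. Only free colors are used, so this gives a template $T^*$, and everything but the displayed inequality is clear.

First discard the forbidden sets of the vertices of $Z$. This lowers $\mu(U)$ by $\sum_{v\in Z}|F_1(v)|$. It lowers $\sum_\gamma f(w_2(\gamma,U))$ by at least $W/t$, since the weights of free colors lie in the range where $f$ is linear. Now add the precolored vertices. By Lemma~\ref{lem:f}, the sum rises by at most
\[
 \sum_{i=1}^\rho f(k|Z_i|)+|Y|f(k)\le\rho f(k^2/\rho)+W/P\le8\rho+W/t.\qedhere
\]
\end{proof}

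\section{Minimal obstructions}\label{sec:minimal}

\noindent The aim of this section is the following extension theorem.

\begin{theorem}\label{thm:extension}
Suppose that every subgraph of $G$ with at most $k$ vertices is $\rho$-colorable, and that every $(k+1)$-connected subgraph of $G$ is $(m-1)$-colorable. Then every admissible template on an induced subgraph of $G$ is respected by some coloring.
\end{theorem}

\subsection*{Standing assumptions}
Suppose that the theorem fails for $G$. Choose an induced subgraph $H$, and an admissible template $T$ on $H$ that no coloring respects, with $|V(H)|$ minimum and, subject to that, $|S|$ maximum. We first show that (A2) holds with room to spare.

\begin{lemma}[Short forbidden sets]\label{lem:short}
Every $v\notin S$ satisfies $|F_1(v)|\le2t$ and $|F_2(v)|\le P+3t$.
\end{lemma}

\begin{proof}
Suppose that $|F_2(v)|>P+3t$. Then $F_2(v)$ contains more than $3t$ colors that are not heavy. There are more than $2P+5t$ free colors, so one of them lies outside $F_2(v)$. Give it to $v$ and add $v$ to $S_2$. Discarding $F_2(v)$ lowers the cost by at least $3$, and the new precolored vertex raises it by at most $f(k)<3$. The new template is admissible and no coloring respects it, contrary to the maximality of $|S|$.

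Now suppose that $|F_1(v)|>2t$ for some $v$, so that $d(T)>t$. Let $Z'$ be the set of all $u\notin S$ with $|F_1(u)|>t$. If $|Z'|\ge k$, apply Lemma~\ref{lem:precolor} to a $k$-element subset of $Z'$; the term $\lambda\sum|F_1(u)|$ in that lemma is then at least $\lambda kt$. If $|Z'|<k$, apply the lemma to $Z'$; then $d(T^*)=0$, so the term $\lambda k\,d(T)>\lambda kt$ disappears from the cost. In both cases
\[
 \cost(T^*)\le\cost(T)+8\rho-\lambda kt\le\cost(T)
\]
by \eqref{eq:parameters}. This again contradicts the maximality of $|S|$.
\end{proof}

\noindent A \emph{cut} of $H$ is a partition $(A,X,B)$ of $V(H)$ such that $|X|\le k$, the \emph{sides} $A$ and $B$ are nonempty, and there are no edges between $A$ and $B$. Call a side $U$ \emph{small} if
\[
 \mu(U)\le t^2\qquad\text{and}\qquad\pi(U)\le2^{-a}P.
\]

\begin{lemma}\label{lem:small}
No cut of $H$ has a small side.
\end{lemma}

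\begin{proof}
Suppose that $(A,X,B)$ is a cut with $B$ small. Put $s=|S_1\cap B|$, so that $s\le t^2/(2k)\le t$.

\medskip\noindent\textit{Coloring $H-B$.}
Restrict $T$ to $H-B$. Then, for each $i\in\{1,2\}$, $u\in S_i\cap B$ and $x\in X\setminus S$, add $\varphi(u)$ to $F_i(x)$. Call the result $T'$. Since $|X|\le k$, no weight $w_i(\gamma)$ has increased. In particular (A1) holds. At most $P$ colors are used on $S_2$, so by Lemma~\ref{lem:short} the forbidden sets of $T'$ satisfy
\[
 |F'_1(v)|\le2t+s\le3t,\qquad|F'_2(v)|\le2P+3t.
\]
The total value of $\mu$ has dropped by at least $2ks-ks=ks$, while $d(T')\le d(T)+s$. Hence $\cost(T')\le\cost(T)$, and $T'$ is admissible. By the minimality of $H$, some coloring $\psi$ of $H-B$ respects $T'$.

\medskip\noindent\textit{Coloring $H-A$.}
Define a template $T''$ on $H[B\cup X]$ as follows. Let $S_1''=X$, colored by $\psi$, and let $S_2''=S\cap B$, colored by $\varphi$. This precoloring is proper by the construction of $T'$. For $v\in B\setminus S$, put
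\[
 F_1''(v)=\varnothing,\qquad F_2''(v)=F_1(v)\cup F_2(v).
\]
Then (A1) holds, $d(T'')=0$, and $|F_2''(v)|\le P+5t$ by Lemma~\ref{lem:short}. Since $f(x+y)\le f(x)+y/t$,
\[
 \cost(T'')\le2\lambda k^2+\sum_{\gamma\in C}f\bigl(w_2(\gamma,B)+w_1(\gamma,B)\bigr)
 \le2t+\pi(B)+\mu(B)/t\le2^{-a}P+3t\le P.
\]
So $T''$ is admissible, and some coloring of $H-A$ respects it. This coloring agrees with $\psi$ on $X$. Together they give a coloring of $H$ that respects $T$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nocut}
The graph $H$ has no cut.
\end{lemma}

\begin{proof}
Suppose that $(A,X,B)$ is a cut. We claim that for $U\in\{A,B\}$, the restriction of $T$ to $H-U$ has cost at most $P-8\rho$. If $\mu(U)>t^2$, this follows from $\lambda t^2=8\rho$. Otherwise Lemma~\ref{lem:small} gives $\pi(U)>2^{-a}P$, and then \eqref{eq:split} and \eqref{eq:parameters} give
\[
 \pi(V(H)\setminus U)\le2^{1-a}P-2^{-a}P=2^{-a}P\le P-3t.
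\]
By Lemma~\ref{lem:short} we have $d(T)\le t$, so $\lambda k\,d(T)\le t$. The restriction therefore has cost at most $P-2t\le P-8\rho$, which proves the claim.

Apply Lemma~\ref{lem:precolor} with $Z=X\setminus S$. By the claim, the restrictions of $T^*$ to $H-A$ and to $H-B$ are both admissible. By the minimality of $H$, each is respected by a coloring. All of $X$ is precolored in $T^*$, so the two colorings combine to a coloring of $H$ that respects $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
By Lemma~\ref{lem:nocut}, either $H$ is $(k+1)$-connected and $\chi(H)\le m-1$, or $|V(H)|\le k+1$ and $\chi(H)\le\rho+1$. In both cases $\chi(H)\le q$. Lemma~\ref{lem:free} with $Z=V(H)\setminus S$ now extends $\varphi$ to a coloring that respects $T$. This contradicts the choice of $T$.
\end{proof}

\section{Graphs of large girth}\label{sec:girth}

\noindent With only $k+2$ colors, we can afford just one forbidden color at each vertex. We therefore precolor any vertex that acquires two precolored neighbors. In a graph of large girth this merges two components of the precolored subgraph, and a concave cost lets the merger pay for the new vertex.

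Throughout this section, fix $k\ge2$ and put
\[
 b=\frac1{\log_2(k+2)},\qquad Q=\frac{4k}{1-2^{-b}},\qquad M=\bigl\lceil Q^{1/b}\bigr\rceil,
\]
so that $0<b<1$ and $4k\le Q\le M$. Let $G$ have girth greater than $M^2+3M$. Then every set of at most $M^2+3M$ vertices induces a forest. We use the subadditivity of $x^b$, and the inequalities
\begin{equation}\label{eq:power}
 x^b+y^b\le2^{1-b}(x+y)^b\quad(x,y\ge0),\qquad(x+y+k)^b\le x^b+y^b\quad(x,y\ge1).
\end{equation}
The first is concavity. For the second, let $x\ge y$. The difference $(x+y+k)^b-x^b$ decreases in $x$, so it is at most $(2y+k)^b-y^b\le((k+2)y)^b-y^b=y^b$.

\begin{definition}[State]
A state is a triple $(U,S,R)$ of subsets of $V(G)$ with $U\cap S=\varnothing$ and $R\subseteq S$. For the vertex set $K$ of a component of $G[S]$, and for $Y\subseteq U\cup R$, put
\[
 w(K,Y)=k\,|K\cap R\cap Y|+e(K\setminus R,\,U\cap Y),
\]
where $e(\cdot,\cdot)$ counts the edges between two sets. The weight of $K$ is $w(K)=w(K,U\cup R)$, and the cost of the state is $\Phi=\sum_Kw(K)^b$. The state is \emph{good} if every vertex of $U$ has at most one neighbor in $S$, and
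\[
 \Phi\le M,\qquad|S|\le M(M+1-\Phi).
\]
\end{definition}

\noindent Here $S$ is the colored set and $U$ is the set still to be colored. We look for cutsets in $G[U\cup R]$, so the vertices of $S\setminus R$ only forbid colors. A component with a neighbor in $U$ has positive weight, and at most $\Phi$ components have positive weight. Write $\Phi^+=\max(\Phi,Q)$, and call a good state \emph{reduced} if $|S|\le M(M+1-\Phi^+)$.

\begin{lemma}\label{lem:reduce}
Every good state can be turned into a reduced good state by deleting from $S\setminus R$ some vertices with no neighbor in $U$.
\end{lemma}

\begin{proof}
If $\Phi\ge Q$, there is nothing to do. Otherwise $\sum_Kw(K)\le\Phi^{1/b}\le M$. Delete all vertices of $S\setminus R$ with no neighbor in $U$. The total weight is unchanged, and each remaining vertex of $S$ contributes at least $1$ to it. Weights are integers, so the new state has $|S|\le M$ and $\Phi^+\le M$. It is therefore good and reduced.
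\end{proof}

\begin{lemma}[Splitting lemma]\label{lem:splitting}
Let $(U,S,R)$ be a reduced good state, and let $X$ be a cutset of $G[U\cup R]$ with $|X|\le k$. Then there are a partition of $(U\cup R)\setminus X$ into nonempty sets $A,B$ with no edges between them, and an ordered set $Z\subseteq U\cap B$, such that
\begin{enumerate}[label=(\roman*)]
\item the state $(U\setminus B,\ S,\ R\setminus B)$ is good;
\item each vertex of $Z$ has at most $k+1$ neighbors that lie in $S\cup X$ or precede it in $Z$;
\item the state $\bigl((U\cap B)\setminus Z,\ S\cup X\cup Z,\ (R\cap B)\cup X\cup Z\bigr)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any partition into nonempty sets $A,B$ with no edges between them. We have $w(K,A)+w(K,B)\le w(K)$ for each $K$. By \eqref{eq:power}, we may therefore assume that
\[
 \sum_Kw(K,B)^b\le2^{-b}\Phi.
\]
A vertex of $R\cap B$ has at most $k$ neighbors in $U\setminus B$, since they all lie in $X$. So no weight increases when we pass to the state in (i), and that state is good.

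\medskip\noindent\textit{Construction of $Z$.}
Start from the state $(U\cap B,\ S\cup X,\ (R\cap B)\cup X)$. A component $K'$ of $G[S\cup X]$ has weight $k|K'\cap X|+\sum_{K\subseteq K'}w(K,B)$. Since $k^b\le2$ and $(1-2^{-b})\Phi^+\ge4k$, the cost of this state is at most
\[
 2^{-b}\Phi+k\cdot k^b\le\Phi^+-4k+2k\le\Phi^+-2.
\]
As long as some vertex $v$ of the first set of the state has two neighbors in the second, move $v$ from the first set into the other two. Let $Z$ be the set of moved vertices.

Suppose that fewer than $M$ moves have been made, and that $v$ is moved next. The second set together with $v$ has at most $(M^2+M)+k+M$ vertices, so it induces a forest. Thus the neighbors of $v$ lie in distinct components, all of positive weight. The move merges at least two such components and adds at most $k$ to their total weight. So it reduces the number of components of positive weight, and by \eqref{eq:power} and subadditivity it does not increase the cost. At the start there are at most $M-2$ components of positive weight. Hence the process stops with $|Z|<M$, and $G[S\cup X\cup Z]$ is a forest. The final cost $\Phi'$ satisfies $\Phi'\le\Phi^+-2\le M$, and
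\[
 |S\cup X\cup Z|\le M(M+1-\Phi^+)+2M\le M(M+1-\Phi').
\]
This proves (iii).

\medskip\noindent\textit{Ordering $Z$.}
Let $D$ be a component of $G[Z]$. Since $G[S\cup X\cup Z]$ is a forest, each vertex of $X$ has at most one neighbor in $D$. Root $D$ at a vertex with the most neighbors in $X$, and order $D$ by distance from the root. The root has at most $k$ neighbors in $X$ and at most one in $S$. Any other vertex has at most $k/2\le k-1$ neighbors in $X$, at most one in $S$, and one earlier neighbor in $D$. This proves (ii).
\end{proof}

\noindent The recoloring at the end of the next proof is the idea behind Albertson's precoloring theorem~\cite{Albertson}.

\begin{lemma}\label{lem:leaf}
Let $N\ge3$, and let $(U,S,R)$ be a good state with $\chi(G[U])\le N-1$. Then every $N$-coloring of $G[S]$ extends to an $N$-coloring of $G[S\cup U]$.
\end{lemma}

\begin{proof}
Repeat the following moves as long as possible. If a vertex of $U$ has two neighbors in $S$, move it into $S$ and $R$. If two adjacent vertices of $U$ both have a neighbor in $S$, move both into $S$ and $R$. During the first $M$ moves we have $|S|\le M^2+3M$, so $G[S]$ is a forest, and each move reduces the number of components of positive weight. There are at most $M$ such components at the start, so the process stops after fewer than $M$ moves.

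The moved vertices induce a forest, and each has at most one neighbor in the original set $S$. Since $N\ge3$, the coloring extends greedily to them.

Now every vertex left in $U$ has at most one neighbor in $S$, and those that have one form a stable set. Color $G[U]$ with colors $1,\dots,N-1$. Then give color $N$ to each vertex of $U$ whose color equals that of its neighbor in $S$. The resulting coloring is proper.
\end{proof}

\begin{theorem}\label{thm:girthext}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $N\ge k+2$ and every $(k+1)$-connected subgraph of $G$ is $(N-1)$-colorable, then $G$ is $N$-colorable.
\item If $G$ has no $(k+1)$-connected subgraph, then $G$ is $(k+1)$-degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
The state $(V(G),\varnothing,\varnothing)$ is good. For (i), it suffices to show that for every good state $(U,S,R)$, every $N$-coloring of $G[S]$ extends to $G[S\cup U]$. We use induction on $|U\cup R|$. By Lemma~\ref{lem:reduce}, we may assume that the state is reduced.

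If $G[U\cup R]$ has no cutset of size at most $k$, then it is either $(k+1)$-connected or a forest on at most $k+1$ vertices. So $\chi(G[U])\le N-1$, and Lemma~\ref{lem:leaf} applies.

Otherwise take $A,B,Z$ from Lemma~\ref{lem:splitting}. Color $U\setminus B$ by induction, using part (i) of that lemma. Color $Z$ greedily, using part (ii). Then color $(U\cap B)\setminus Z$ by induction, using part (iii). There are no edges between $A$ and $B$, so the result is proper.

For (ii), the same induction shows that in every good state, $U$ can be ordered so that each vertex has at most $k+1$ neighbors that lie in $S$ or precede it in $U$. If there is no cutset of size at most $k$, then $G[U]$ is a forest, and there is an ordering with at most two such neighbors. Otherwise we concatenate the orderings of $U\setminus B$, of $Z$, and of $(U\cap B)\setminus Z$.
\end{proof}

\section{Constructions}\label{sec:lower}

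\noindent Our first two constructions adapt that of~\cite{AKSST}, so as to control the clique number. They attach a gadget to many stable sets of size $k$, one of which must receive $k$ distinct colors.

\begin{lemma}\label{lem:attach}
Let $L$ be a graph with a stable set of $k$ vertices, called terminals. Suppose that every coloring of $L$ that gives the terminals distinct colors uses at least $n$ colors. Then there is a graph $G$ with $\chi(G)\ge n$ and $\omega(G)\le\max(2,\omega(L))$, in which every $(k+1)$-connected subgraph is isomorphic to a subgraph of $L$.
\end{lemma}

\begin{proof}
Recall Zykov's graphs~\cite{Zykov}. The graph $J_1$ is a single vertex. The graph $J_{i+1}$ is formed from disjoint copies of $J_1,\dots,J_i$ by adding, for each choice of one vertex from every copy, a new vertex adjacent to the chosen vertices. Each $J_i$ is triangle-free and $(i-1)$-degenerate, and $\chi(J_i)=i$.

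Take disjoint copies of $J_1,\dots,J_k$. For each choice of one vertex from every copy, attach a new copy of $L$ with the chosen vertices as terminals. Call the result $G$. In any coloring of $G$ we can greedily pick vertices of $J_1,\dots,J_k$ with distinct colors, so $\chi(G)\ge n$.

A clique or a $(k+1)$-connected subgraph that contains a non-terminal vertex of a copy of $L$ lies in that copy, since the $k$ terminals separate it from the rest of $G$. Any other clique or $(k+1)$-connected subgraph lies in $J_1\cup\dots\cup J_k$. That graph is triangle-free and, being $(k-1)$-degenerate, has no $(k+1)$-connected subgraph.
\end{proof}

\begin{proposition}\label{prop:trianglefree}
For all $k\ge1$ and $m\ge2$, we have $g_3(k,m)\ge m+k-1$.
\end{proposition}

\begin{proof}
For $m=2$, use the $k$-degenerate graph $J_{k+1}$. For $m\ge3$, we build gadgets by a variant of Mycielski's construction~\cite{Mycielski}. Let $L_0=J_{m-2}$, with no terminals. To form $L_i$ from $L_{i-1}$, add for each non-terminal vertex $u$ a non-terminal twin $u'$, adjacent to the neighbors of $u$ in $L_{i-1}$. Then add a new terminal $x_i$ adjacent to all the new twins.

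By induction, $L_i$ is triangle-free, its terminals form a stable set, and its non-terminal vertices induce an $(m-2)$-colorable graph. Hence $\chi(L_i)\le m-1$.

Consider a coloring of $L_i$ in which the terminals have distinct colors. Give each vertex $u$ of $L_{i-1}$ that has the color of $x_i$ the color of its twin $u'$. This yields a coloring of $L_{i-1}$ that avoids the color of $x_i$ and is unchanged on the terminals. By induction, the original coloring uses at least $m-2+i$ colors. Lemma~\ref{lem:attach} with $L=L_k$ now gives a triangle-free graph with chromatic number at least $m+k-2$, all of whose $(k+1)$-connected subgraphs are $(m-1)$-colorable.
\end{proof}

\begin{proposition}\label{prop:polynomial}
For every $0<\delta\le1$ there is $\varepsilon>0$ such that $g_r(k,2)>(1+\varepsilon)k$ whenever $k$ is sufficiently large and $r\ge k^\delta$.
\end{proposition}

\begin{proof}
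Put $p=k^{-\delta/2}$, $h=\lceil3p^{-1}\ln k\rceil+1$ and $s=\lceil4/\delta\rceil+2$. Take a random graph on $k$ vertices in which each pair is nonadjacent independently with probability $p$. The expected numbers of cliques of size $h$ and of stable sets of size $s$ are at most
\[
 k^he^{-ph(h-1)/2}\le k^{-h/2}\qquad\text{and}\qquad k^sp^{s(s-1)/2}=k^{s(1-\delta(s-1)/4)},
\]
respectively, and both tend to $0$. So for large $k$ there is a $k$-vertex graph $J$ with $\omega(J)<h<r$ and $\chi(J)\ge k/s$.

Form $L$ by adding $k$ pairwise nonadjacent terminals, each adjacent to all of $J$. Then $L$ is $K_r$-free. It has no $(k+1)$-connected subgraph, since the terminals have degree $k$ and $J$ has only $k$ vertices. Lemma~\ref{lem:attach} with $n=k+\chi(J)$ gives the result with $\varepsilon=1/s$.
\end{proof}

\noindent The last two examples are standard. The first is Haj\'os' construction~\cite{Hajos}, and the second appears for $k=2$ in~\cite{Bonnet}.

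\begin{proposition}\label{prop:girth}
Let $k\ge2$ and $m\ge3$. There are graphs of arbitrarily large girth with chromatic number at least $m$, all of whose $(k+1)$-connected subgraphs are $(m-1)$-colorable. There are also $(k+1)$-regular graphs of arbitrarily large girth with no $(k+1)$-connected subgraph.
\end{proposition}

\begin{proof}
By~\cite{Erdos}, there is a graph $J$ of large girth that is edge-minimal subject to $\chi(J)\ge m$. Let $xy$ be an edge of $J$. Then $J-xy$ is $(m-1)$-colorable, and all its $(m-1)$-colorings give $x$ and $y$ the same color. Take two copies of $J-xy$, identify the two copies of $x$, and join the two copies of $y$ by an edge. The result has large girth and is not $(m-1)$-colorable, and each of its $3$-connected subgraphs lies in one copy of $J-xy$.

Now let $J$ be a connected $(k+1)$-regular graph of large girth~\cite{ErdosSachs}, and let $xy$ be an edge on a cycle of $J$. Take two copies of $J-xy$, join the two copies of $x$, and join the two copies of $y$. The result is connected and $(k+1)$-regular, so no proper subgraph has minimum degree $k+1$. It has large girth and a cutset of size $2$, so it has no $(k+1)$-connected subgraph.
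\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $8\rho>k$, then the hypothesis gives $\chi(G)\ge m+26k$, and \eqref{eq:nguyen} applies. So assume that $8\rho\le k$, and use the notation of Section~\ref{sec:templates}. Suppose that every $(k+1)$-connected subgraph of $G$ is $(m-1)$-colorable. The empty template on $G$ is admissible, so Theorem~\ref{thm:extension} gives $\chi(G)\le|C|$. Since $q\le m-1+\rho$,
\[
 \chi(G)<m+k+\rho+4P\le m+k+49\,k^{2/3}\rho^{1/3}\ln(ek/\rho),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in (i) is Proposition~\ref{prop:trianglefree}, and the ``only if'' part of (ii) is Proposition~\ref{prop:polynomial}.

For the upper bounds, recall from~\cite{ES} that a $K_r$-free graph has a stable set of size $s$ once it has $\binom{r+s-2}{r-1}$ vertices. This binomial coefficient is at most $\min(s^{r-1},r^{s-1})$. By repeatedly removing stable sets of size $s$, we see that every $K_r$-free graph on at most $k$ vertices has chromatic number at most
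\[
 k/s+\min(s^{r-1},r^{s-1}).
\]
With $s=\lfloor k^{1/r}\rfloor$, this is at most $3k^{1-1/r}$. Theorem~\ref{thm:local} with $\rho=\min(k,\lfloor3k^{1-1/r}\rfloor)$ then gives (i).

If $r=k^{o(1)}$, the same bound is $k/s+o(k)$ for every fixed $s$. So we may take $\rho=o(k)$ in Theorem~\ref{thm:local}. The error term there is then $o(k)$, and it does not depend on $m$. Together with the lower bound in (i), this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
For (i), apply Theorem~\ref{thm:girthext}(i) with $N=\chi(G)-1\ge k+2$. Since $G$ is not $N$-colorable, some $(k+1)$-connected subgraph has chromatic number at least $N$. Part (ii) follows from Theorem~\ref{thm:girthext}(ii). Both statements are sharp by Proposition~\ref{prop:girth}.
\end{proof}

\begin{remark}
The asymptotic value of $g(k,m)$ for arbitrary graphs is not settled here. Theorem~\ref{thm:local} improves on Theorem~\ref{thm:pol} only when $\rho/k$ is small, because Lemma~\ref{lem:precolor} becomes too expensive on cutsets with chromatic number linear in $k$. The constructions of Section~\ref{sec:lower} suggest that $\chi(G)\ge\max(m,\rho)+k+o(k)$ may suffice in Theorem~\ref{thm:local}. With $\rho=k$, this would say that the lower bound of~\cite{AKSST} is always asymptotically tight.

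A gap of one also remains in Theorem~\ref{thm:girth}(i). The threshold $k+3$ cannot be lowered to $k+1$, since there are $k$-degenerate graphs with chromatic number $k+1$ and arbitrarily large girth~\cite{KN}. We do not know whether $k+2$ suffices. For $k=2$, the existence of a $3$-connected subgraph at this threshold is a question of Bonnet et al.~\cite{Bonnet}.
\end{remark}

\end{document}
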